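\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ub}{\underline{u}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\tp}{\tau_{+}}
\newcommand{\tm}{\tau_{-}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\Fo}{\mathring{F}}
\newcommand{\Go}{\mathring{G}}
\newcommand{\Wo}{\mathring{W}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A pointwise proof of peeling for small data MKG]{A pointwise proof of
peeling for the Maxwell Klein Gordon equations with small data}
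\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bieri, Miao and Shahshahani on global
existence and peeling for small solutions of the Maxwell Klein Gordon equations
in $(3+1)$ dimensions. The charge may be non-zero and the scalar field need not
have compact support. The proof is one bootstrap in a weighted supremum norm,
based on Kirchhoff's formula. Apart from the local existence theory it uses no
energy estimates. It needs neither higher order commutation nor separate
arguments inside and outside a light cone, and under the same hypotheses it
gives faster decay for the scalar field.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long time behavior of a massless charged scalar field
$\phi:\R^{3+1}\to\mathbb{C}$ and its electromagnetic field $F=dA$. With
$D_\mu=\partial_\mu+iA_\mu$ and the metric $g=\mathrm{diag}(-1,1,1,1)$, the pair
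obeys the Maxwell Klein Gordon (MKG) equations
\begin{equation}\label{MKG}
\partial^\mu F_{\mu\nu}=J_\nu:=\Im(\overline{\phi}D_\nu\phi),\qquad
\Box_A\phi:=D^\mu D_\mu\phi=0 .
\end{equation}
By Gauss's law, a non-zero total charge forces $F$ to have an $r^{-2}$ tail on
every time slice. This tail is the main obstacle to proving decay.

Peeling for the linear Maxwell field was proved by the vector field method in
\cite{CK}. For \eqref{MKG}, global regularity is due to Eardley and Moncrief
\cite{EM}, and small data without charge were handled by conformal
compactification in \cite{CBC}. Shu \cite{Shu} outlined an approach to the
charged problem. Lindblad and Sterbenz \cite{LS} gave the first complete proof,
using fractional Morawetz estimates, and Bieri, Miao and Shahshahani \cite{BMS}
then found a shorter one. Later work gives detailed asymptotics \cite{CKL} and
allows large data \cite{Y,YY,WYY}. All of these results on the charged problem
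rest on weighted energy estimates. The closest in method to ours is that of Wei,
Yang and Yu \cite{WYY}, who use a Kirchhoff type parametrix in the future of a
hyperboloid, together with weighted energy estimates on backward cones and a
vector field argument in the exterior. Our aim is to show that the main theorem
of \cite{BMS} follows from Kirchhoff's formula alone.

\subsection{Statement of the result and outline of the strategy}
The notation is that of \cite{BMS} and is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{main}
Let $0\le\gamma<1/2$, and suppose that the initial data for \eqref{MKG} satisfy
\begin{equation}\label{data}
\begin{split}
&\sum_{k\le7}\int_{\Sigma_0}\big(|D\LL^k\phi|^2+|\LL^k\phi|^2\big)
   r^{2+2\gamma}\,dx\le\epsilon^2,\\
&\sum_{k\le7}\int_{\Sigma_0}\big(|\alpha(\LL^kF)|^2+|\ab(\LL^kF)|^2
   +|\sigma(\LL^kF)|^2+r^{-2}|\rho(\LL^kF)|^2\big)r^2\,dx\le\epsilon^2,\\
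&\sum_{k\le6}\sum_{i<j}\int_{\Sigma_0}|\rho(\LL_{\Omega_{ij}}\LL^kF)|^2r^2\,dx
   \le\epsilon^2 .
\end{split}
\end{equation}
If $\epsilon$ is smaller than an absolute constant, then the solution is global,
and for $t\ge0$
\begin{equation}\label{peeling}
\begin{aligned}
|\phi|&\lesssim\epsilon\tp^{-1}\tm^{-1},&\qquad
|\sD\phi|&\lesssim\epsilon\tp^{-2}\tm^{-3/2},\\
|D_L\phi|&\lesssim\epsilon\tp^{-2}\tm^{-1},&
|D_{\Lb}\phi|&\lesssim\epsilon\tp^{-1}\tm^{-2},\\
|\alpha|&\lesssim\epsilon\tp^{-5/2},&
|\ab|&\lesssim\epsilon\tp^{-1}\tm^{-3/2},\\
|\sigma|&\lesssim\epsilon\tp^{-2}\tm^{-1/2},&
|\rho|&\lesssim\begin{cases}\epsilon\tp^{-2}\tm^{-1/2}&\text{if }u\ge-1,\\
\epsilon r^{-2}&\text{if }u\le-1.\end{cases}
\end{aligned}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BMS}. Case (i) there is $\gamma=0$ with an
extra support assumption, and case (ii) is $0<\gamma<1/2$. The rates for $F$ are
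the same. Each rate for $\phi$ in \eqref{peeling} is better, by at least the
factor $\tm^{\gamma-1/2}$, than the improved rate stated there for case (ii).

A pointwise argument has to overcome two difficulties. First, Kirchhoff's
formula treats all Cartesian components alike, so it does not see peeling. We
therefore build the weights into the unknowns. Let $z$ be the position vector
with $t$ replaced by $t+i$. Its null components have moduli proportional to
$\tp$ and $\tm$. Multiplying in the Clifford algebra of Minkowski space, we form
\[
G=zF,\qquad W=zFz,\qquad \Psi=z(D\phi)z+2\phi z .
\]
Bounds for the \emph{sizes} of these three objects give all of \eqref{peeling}.
They solve wave equations whose sources contain no derivatives of the unknowns,
and the null structure of \eqref{MKG} shows up as an explicit factor of modulus
$(\tp\tm)^{-1}$.

Second, $\Box_A$ contains the term $2iA^\mu\partial_\mu$. In the supremum norm
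this term loses a derivative, and because of the charge $A$ has the borderline
size $r^{-1}$. In the radial gauge centered at the point of evaluation, however,
it contributes to Kirchhoff's formula only a potential, built from integrals of
$F$ and $J$ along light rays. The key observation is that for small fields this
potential is a small multiple of $\tp^{-2}$ at most, uniformly in the point of
evaluation and \emph{with the Coulomb tail included}. Such a potential is
absorbed by the same weighted estimate that controls the nonlinear terms.

Several ingredients are borrowed. The wave equations for $F$ and $D\phi$, and
Kirchhoff's formula in the radial gauge of Cronstr\"om \cite{Cr}, come from
\cite{EM}; see \cite{KR} for a covariant version. Weighted supremum estimates
through radial majorants are due to John \cite{Jo}. The passage from $F$ to $G$
and $W$ is a form of Penrose's spin lowering \cite{PR}, and linear peeling is
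derived from scalar wave equations in a different way in \cite{ABJ}. The
components of $\Psi$ are derivatives along quadratic conformal Killing fields,
and such a field is used as a commutator in \cite{YY}. Complex translation of
the origin is an old device \cite{Tr}, as is the Clifford form of Maxwell's
equations. The subtraction of a truncated Coulomb field is taken from \cite{LS}.
We know of no earlier use of the bound on the potential
(Lemma~\ref{lem:ray}), or of a closed pointwise bootstrap for the charged
problem.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation, derives the wave equations, and
proves the linear estimates. Section~\ref{sec:data} separates the charge and
converts \eqref{data} into pointwise bounds. Section~\ref{sec:boot} contains the
bootstrap. The only results used without proof are textbook ones: Kirchhoff's
formula, the Hardy, Poincar\'e and Sobolev inequalities, and the local theory of
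semilinear wave equations.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Coordinates and weights}
We work in $t\ge0$, which suffices because \eqref{MKG} and \eqref{data} are
invariant under time reflection. Let $\Sigma_0=\{t=0\}$,
$\Box=\partial^\mu\partial_\mu$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and
\[
u=t-r,\quad \ub=t+r,\quad \tm=\langle u\rangle,\quad\tp=\langle\ub\rangle,\quad
L=\partial_t+\partial_r,\quad\Lb=\partial_t-\partial_r .
\]
Let $e_1,e_2$ be an orthonormal frame on the spheres of constant $t$ and $r$. A
slash denotes the part of a vector or $1$-form tangent to these spheres. The
null components of a $2$-form $H$ are
\[
\alpha_A=H(e_A,L),\qquad\ab_A=H(e_A,\Lb),\qquad
\rho=\tfrac12H(L,\Lb),\qquad\sigma=H(e_1,e_2).
\]
Absolute values are Euclidean norms of Cartesian components, and $D^k$,
$\partial^k$ denote all space-time derivatives of order $k$. Implicit constants
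are absolute, and $\approx$ means that $\lesssim$ holds in both directions. We
will use two further weights,
\begin{equation}\label{wh}
w=\tp^{-1}\tm^{-1/2},\qquad h=w\,\big(\tp^{-2}+\tp^{-3/2}\tm^{-1}\big).
\end{equation}

\subsection{Vector fields}
Let $S=x^\mu\partial_\mu$ and
$\Omega_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$. For
$\Gamma\in\{\partial_\mu,S,\Omega_{\mu\nu}\}$, $\LL_\Gamma F$ is the Lie
derivative and $\LL_\Gamma\phi=D_\Gamma\phi$, except that
$\LL_S\phi=D_S\phi+2\phi$. The symbol $\LL^k$ is a product of $k$ such
operators, and the sums in \eqref{data} run over all these products. The
operators $\LL^k$ appear again only in Lemma~\ref{lem:data}.

\subsection{The weighted fields}
Consider the complex algebra generated by $\theta^0,\dots,\theta^3$ with
\[
\theta^\mu\theta^\nu+\theta^\nu\theta^\mu=2g^{\mu\nu}.
\]
(One may think of the Dirac matrices.) We identify a vector or $1$-form $Y$ with
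$Y_\mu\theta^\mu$, and a $2$-form $H$ with
$\frac12H_{\mu\nu}\theta^\mu\theta^\nu$. Brackets denote commutators in this
algebra, and complex conjugation acts on coefficients only. The defining
relation gives
\begin{equation}\label{cliff}
Y^2=g(Y,Y),\qquad [Y,H]=2Y^\mu H_{\mu\nu}\theta^\nu,\qquad
\theta^\mu Y\theta_\mu=-2Y,\qquad\theta^\mu H\theta_\mu=0 .
\end{equation}
We norm the algebra by declaring the sixteen ordered monomials in the
$\theta^\mu$ orthonormal. This norm is invariant under spatial rotations, and
$|MM'|\lesssim|M||M'|$. Put
\[
a=\ub+i,\qquad b=u+i,\qquad
z=(t+i)\theta_0+x^j\theta_j=\tfrac12(aL+b\Lb),\qquad\zeta=z^2=-ab .
\]
Then $|a|=\tp$, $|b|=\tm$, $|z|\approx\tp$ and $|\zeta|=\tp\tm$. In particular
the scalar $\zeta$ never vanishes. Also $\partial_\mu z=\theta_\mu$ and
$\partial_\mu\zeta=2z_\mu$. Let $N$ be the Clifford product of the vectors
$\partial_t$ and $\partial_r$, in this order. It is the $2$-form with $\rho=1$
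and no other null component.

\begin{lemma}\label{lem:size}
For a $1$-form $Y$ and a $2$-form $H$ with null components
$\alpha,\ab,\rho,\sigma$,
\begin{align}
|zYz|&\approx\tp^2|Y_L|+\tp\tm|\slashed Y|+\tm^2|Y_{\Lb}|,\label{sizeY}\\
|zH|&\approx\tp\big(|\alpha|+|\rho|+|\sigma|\big)+\tm|\ab|,\label{sizeG}\\
|zHz|&\approx\tp^2|\alpha|+\tp\tm\big(|\rho|+|\sigma|\big)+\tm^2|\ab|.
\label{sizeW}
\end{align}
\end{lemma}

\begin{proof}
In the null frame,
\[
Y=-\tfrac12Y_L\Lb-\tfrac12Y_{\Lb}L+\slashed Y,\qquad
H=\tfrac12\Lb\alpha+\tfrac12L\ab+\rho N+\sigma e_1e_2 .
\]
We have $L^2=\Lb^2=0$, $L\Lb=-2(1+N)$, $\Lb L=-2(1-N)$, $LN=-L$ and
$\Lb N=\Lb$. Moreover $z$ anticommutes with $e_1,e_2$ and $N$. It follows that
$z\Lb z=-a^2L$, $zLz=-b^2\Lb$, and
\begin{align*}
zYz&=\tfrac12a^2Y_LL+\tfrac12b^2Y_{\Lb}\Lb+ab\,\slashed Y,\\
zH&=-\tfrac12a(1+N)\alpha-\tfrac12b(1-N)\ab+\tfrac12\rho\,(b\Lb-aL)
   +\tfrac12\sigma\,(aL+b\Lb)e_1e_2,\\
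zHz&=\tfrac12a^2L\alpha+\tfrac12b^2\Lb\,\ab+ab\,(\rho N-\sigma e_1e_2).
\end{align*}
On each line the terms are mutually orthogonal, and $|b|\le|a|$.
\end{proof}

\subsection{The wave equations}
Given a solution of \eqref{MKG}, let $P=\theta^\mu D_\mu\phi$ and
\[
Q=P+2\zeta^{-1}\phi z=\zeta^{-1}\theta^\mu D_\mu(\zeta\phi),\qquad
Q'=\overline P+2\zeta^{-1}\overline\phi z .
\]
Define
\[
\Psi=zQz=zPz+2\phi z,\qquad\Psi'=zQ'z,\qquad G=zF,\qquad W=zFz,\qquad\JJ=zJz .
\]
Under a change of gauge each component of $\Psi$ transforms like $\phi$. Since
$2iJ=\overline\phi P-\phi\overline P$,
\begin{equation}\label{JJ}
2i\JJ=\overline\phi\,\Psi-\phi\,\Psi' .
\end{equation}

\begin{lemma}\label{lem:eq}
The following equations hold, component by component:
\begin{align}
\Box_A\Psi&=i\zeta^{-1}[\Psi,W]+i\phi\JJ,\label{eqPsi}\\
\Box W&=(2i\zeta)^{-1}[\Psi',\Psi]+|\phi|^2W,\label{eqW}\\
\Box G&=\zeta^{-1}\big((\Box W)z+2\JJ\big).\label{eqG}
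\end{align}
\end{lemma}

\begin{proof}
From \eqref{MKG}, $dF=0$ and $[D_\mu,D_\nu]=iF_{\mu\nu}$ we get
\[
\theta^\mu\partial_\mu F=-(\partial_\mu F)\theta^\mu=J,\qquad
\theta^\mu D_\mu P=-(D_\mu P)\theta^\mu=i\phi F,
\]
as well as
\[
\Box_AD_\nu\phi=2iF_{\mu\nu}D^\mu\phi+iJ_\nu\phi,\qquad
\Box F_{\mu\nu}=\partial_\mu J_\nu-\partial_\nu J_\mu
=2\Im(\overline{D_\mu\phi}D_\nu\phi)+|\phi|^2F_{\mu\nu}.
\]
The last two equations read $\Box_AP=i[P,F]+i\phi J$ and
$\Box F=\frac1{2i}[\overline P,P]+|\phi|^2F$. For any $M$ with values in the
algebra, the product rule gives
\[
\Box_A(zMz)=z(\Box_AM)z+2\theta^\mu(D_\mu M)z+2z(D_\mu M)\theta^\mu
+2\theta^\mu M\theta_\mu ,
\]
and likewise with $\Box,\partial$ in place of $\Box_A,D$. Using \eqref{cliff}
and $\Box_A(2\phi z)=4P$, we obtain
\begin{equation}\label{raw}
\begin{gathered}
\Box_A\Psi=iz[P,F]z+2i\phi[F,z]+i\phi\JJ,\\
\Box W=z(\Box F)z+2[J,z],\qquad \Box G=z\Box F+2J .
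\end{gathered}
\end{equation}
Next, $z^2=\zeta$ implies $[zMz,zM'z]=\zeta\,z[M,M']z$ and
$z[z,M]z=\zeta[M,z]$. Since
\[
[Q,F]=[P,F]+2\zeta^{-1}\phi[z,F],\qquad
[Q',Q]=[\overline P,P]+4i\zeta^{-1}[z,J],
\]
it follows that
\[
\zeta^{-1}[\Psi,W]=z[P,F]z+2\phi[F,z],\qquad
\zeta^{-1}[\Psi',\Psi]=z[\overline P,P]z+4i[J,z].
\]
Comparison with \eqref{raw} proves \eqref{eqPsi} and \eqref{eqW}. Finally,
\eqref{raw} gives $(\Box W)z=\zeta\,\Box G-2\JJ$, which is \eqref{eqG}.
\end{proof}

\begin{remark}
Equations \eqref{eqPsi} and \eqref{eqW} are the equations for $P$ and $F$
transformed by the conformal inversion $z\mapsto z/\zeta$. Because its center is
not real, this inversion has no singularity on $\R^{3+1}$.
\end{remark}

\subsection{Pointwise estimates for the covariant wave operator}
Fix $p=(t,x)$. Its backward cone consists of the points $y=(t-s,x+s\omega)$ with
$0\le s\le t$ and $\omega\in\Sph$. The generator through $y$ has direction
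$\ell=\partial_t-\omega^j\partial_j$. With $d\omega$ normalized to have total
mass one, set
\[
\KK f(p)=\int_0^t\!\!\int_{\Sph}s\,f(t-s,x+s\omega)\,d\omega\,ds,\qquad
\II\psi(p)=\int_{\Sph}\big(|\psi|+2t|D\psi|\big)(0,x+t\omega)\,d\omega .
\]
In the next two lemmas $A$ is any real $C^2$ potential on the solid backward
cone of $p$, with $F=dA$ and $J_\nu=\partial^\mu F_{\mu\nu}$. For $y$ on the
cone put
\[
U_p(y)=\sum_e\Big(\int_y^p|F(\ell,e)|\Big)^2+\int_y^p|J(\ell)| .
\]
Here $e$ runs over an orthonormal basis of $\omega^\perp\subset\R^3$, and the
integrals are taken along the generator, parametrized by time.

\begin{lemma}[cf.\ \cite{EM}]\label{lem:kirchhoff}
For every $C^2$ function $\psi$ on the solid backward cone of $p$,
\[
|\psi(p)|\le\II\psi(p)+\KK\big(|\Box_A\psi|+U_p|\psi|\big)(p).
\]
\end{lemma}

\begin{proof}
The statement is gauge invariant. Use coordinates $y^\mu$ centered at $p$, and
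subtract from $A$ the differential of
$\int_0^1y^\mu A_\mu(\lambda y)\,d\lambda$. In the new gauge
\[
A_\nu(y)=\int_0^1\lambda y^\mu F_{\mu\nu}(\lambda y)\,d\lambda,\qquad
y^\nu A_\nu=0,\qquad
\partial^\nu A_\nu(y)=-\int_0^1\lambda^2y^\mu J_\mu(\lambda y)\,d\lambda .
\]
On the cone $y=-s\ell$, so $A_0=\omega^jA_j$ and $A^\mu A_\mu=\sum_eA(e)^2$.
Hence $|\partial^\mu A_\mu|+|A^\mu A_\mu|\le U_p$ there. Now insert
\[
-\Box\psi=-\Box_A\psi-(i\partial^\mu A_\mu+A^\mu A_\mu)\psi
+2i\partial_\mu X^\mu,\qquad X^\mu=A^\mu\psi,
\]
into Kirchhoff's formula
\[
\psi(p)=\int_{\Sph\times\{s=t\}}
\big(\psi+t(\partial_t+\omega^j\partial_j)\psi\big)\,d\omega-\KK(\Box\psi)(p).
\]
It remains to treat $\partial_\mu X^\mu$. Let $\varrho=|(y^1,y^2,y^3)|$. Since
$y_\mu X^\mu=0$, the radial component of $X$ is $y^0X^0/\varrho$. Up to an
angular divergence, which has mean zero in $\omega$, we therefore have
\[
\partial_\mu X^\mu\equiv\partial_0X^0
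+\varrho^{-2}\partial_\varrho\big(\varrho\,y^0X^0\big)
=-\frac1s\frac{d}{ds}\big(sX^0\big)\qquad\text{on }\{\varrho=-y^0=s\}.
\]
Consequently
\[
2i\KK(\partial_\mu X^\mu)(p)=2it\int_{\Sph\times\{s=t\}}A_0\psi\,d\omega
=it\int_{\Sph\times\{s=t\}}(A_0+\omega^jA_j)\psi\,d\omega .
\]
This turns $\partial_t+\omega^j\partial_j$ into $D_t+\omega^jD_j$ in the data
term, which is then at most $\II\psi(p)$ in modulus.
\end{proof}

\begin{lemma}\label{lem:ray}
Suppose that on the backward cone of $p$
\begin{equation}\label{rayhyp}
\begin{aligned}
|\alpha|+|\rho|+|\sigma|&\lesssim\delta\tp^{-2},&\qquad
|\ab|&\lesssim\delta\tp^{-1}\tm^{-3/2},\\
|J_L|+|\slashed J|&\lesssim\delta^2\tp^{-3},&
|J_{\Lb}|&\lesssim\delta^2\tp^{-2}\tm^{-3/2}.
\end{aligned}
\end{equation}
Then $U_p(y)\lesssim\delta^2\tp(y)^{-2}$, with a constant independent of $p$.
\end{lemma}

\begin{proof}
Parametrize the generator as $y+\lambda\ell$, $\lambda\ge0$. Along it $u$ and
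$\ub$ are nondecreasing and $\ub\ge\lambda$, so that
$\tp\gtrsim\tp(y)+\lambda$. With $\dot u=du/d\lambda\in[0,2]$,
\[
\ell=\tfrac12(2-\dot u)L+\tfrac12\dot u\,\Lb+\slashed\ell,\qquad
|\slashed\ell|^2=(2-\dot u)\dot u\le2\dot u .
\]
As $e$ is a unit vector orthogonal to $\omega$, its $\partial_r$ component is at
most $|\slashed\ell|$ in size. So in $F(\ell,e)$ the coefficient of $\ab$ is
$O(\dot u+|\slashed\ell|^2)=O(\dot u)$, and
\[
|F(\ell,e)|\lesssim\delta\big(\tp^{-2}+\tp^{-1}\tm^{-3/2}\dot u\big),\qquad
|J(\ell)|\lesssim\delta^2\big(\tp^{-3}+\tp^{-2}\tm^{-3/2}\dot u\big).
\]
Since $\int\tm^{-3/2}\dot u\,d\lambda\le\int_\R\langle u\rangle^{-3/2}du<\infty$,
the integrals along the generator are $O(\delta\tp(y)^{-1})$ and
$O(\delta^2\tp(y)^{-2})$ respectively.
\end{proof}

\begin{lemma}[cf.\ \cite{Jo}]\label{lem:john}
We have $\KK h\lesssim w$. If $|\psi|+\tp|D\psi|\le\tp^{-\kappa}$ on $\Sigma_0$,
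then $\II\psi\lesssim w$ when $\kappa=3/2$, and $\II\psi\lesssim\tp^{-1/2}$ when
$\kappa=1/2$.
\end{lemma}

\begin{proof}
By continuity we may assume $r,t>0$. Let $m_\kappa$ be the average of
$(1+\xi)^{-\kappa}$ over the interval $[|u|,\ub]$, which has length
$2\min(r,t)$. Direct integration gives
\[
m_{1/2}=\frac{2}{\sqrt{1+|u|}+\sqrt{1+\ub}}\lesssim\tp^{-1/2},\qquad
m_{3/2}=\frac{m_{1/2}}{\sqrt{(1+|u|)(1+\ub)}}\lesssim w .
\]
For a radial function $f$ we have
$\int_{\Sph}f(x+s\omega)\,d\omega=\frac1{2rs}\int_{|r-s|}^{r+s}\xi f(\xi)\,d\xi$.
Hence
\[
\II\psi\le\frac{\ub+2t}{2rt}\int_{|u|}^{\ub}\langle\xi\rangle^{-\kappa}d\xi
\lesssim m_\kappa .
\]
Apply the same formula to $\KK h$, and pass to the null coordinates
$u'=t-s-\xi$, $\ub'=t-s+\xi$ of the source point. They satisfy
$|u|\le\ub'\le\ub$ and $|u'|\le\ub'$, and $\xi\le\ub'$. By \eqref{wh},
$\int_{-\ub'}^{\ub'}h\,du'\lesssim\langle\ub'\rangle^{-5/2}$. Therefore
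\[
\KK h\le\frac1{4r}\int_{|u|}^{\ub}\ub'\int_{-\ub'}^{\ub'}h\,du'\,d\ub'
\lesssim\frac1r\int_{|u|}^{\ub}\langle\ub'\rangle^{-3/2}d\ub'\lesssim m_{3/2}.
\qedhere
\]
\end{proof}

\section{The charge and the initial data}\label{sec:data}

\subsection{The Coulomb field}
Let $q=\frac1{4\pi}\int_{\Sigma_0}J_0\,dx$, and fix a smooth function
$\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$.
Set
\[
F^q=\chi(u)\,q\,r^{-2}N,\qquad\Fo=F-F^q,\qquad\Go=z\Fo,\qquad\Wo=z\Fo z .
\]
On the support of $\chi(u)$ we have $r\ge1+t$, so $r\approx\tp$ there.

\begin{lemma}\label{lem:coulomb}
$|\Box(zF^q)|+|\Box(zF^qz)|\lesssim|q|\,h$.
\end{lemma}

\begin{proof}
The Coulomb field $qr^{-2}N$ solves \eqref{MKG} with $\phi=0$ in $r>0$. By
Lemma~\ref{lem:eq}, $f_1=qr^{-2}zN$ and $f_2=qr^{-2}zNz$ satisfy $\Box f_j=0$
there. Hence $\Box(\chi f_j)=-2\chi'r^{-1}(\partial_t+\partial_r)(rf_j)$. Using
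$a=b+2r$ in the formulas from the proof of Lemma~\ref{lem:size}, we find
\[
rf_1=q\Big(\frac b{2r}(\Lb-L)-L\Big),\qquad rf_2=q\Big(\frac{b^2}r+2b\Big)N .
\]
Here $b,L,\Lb,N$ are constant along outgoing radial light rays. So
$\Box(\chi f_j)$ is $O(|q|r^{-3})$ and is supported in $-2\le u\le-1$, where
$r^{-3}\lesssim h$.
\end{proof}

\subsection{Pointwise bounds for the data}

\begin{lemma}\label{lem:data}
If \eqref{data} holds with $\epsilon\le1$, then $|q|\lesssim\epsilon^2$, and on
$\Sigma_0$
\begin{equation}\label{ptdata}
|D^k\phi|\lesssim\epsilon\tp^{-5/2-k}\quad(k\le2),\qquad
|\partial^k\Fo|\lesssim\epsilon\tp^{-5/2-k}\quad(k\le1).
\end{equation}
Consequently, on $\Sigma_0$,
\begin{equation}\label{ptdata2}
|\Psi|+\tp|D\Psi|+|\Go|+\tp|\partial\Go|\lesssim\epsilon\tp^{-3/2},\qquad
|\Wo|+\tp|\partial\Wo|\lesssim\epsilon\tp^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Because $|\nabla|f||\le|Df|$, the Hardy and Sobolev inequalities below hold for
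covariant derivatives as well. In particular, applying $H^1\subset L^6$ and
$W^{1,6}\subset L^\infty$ and rescaling, we have for $R>0$
\begin{equation}\label{sobolev}
\sup_{R\le r\le2R}|f|\lesssim
R^{-3/2}\sum_{j\le2}R^j\|D_x^jf\|_{L^2(R\le r\le2R)} .
\end{equation}

\emph{The ball $r\le2$.} Keeping only translations in \eqref{data} gives
$\int_{r\le2}r^4(|D^k\phi|^2+|\partial^kF|^2)\lesssim\epsilon^2$ for $k\le7$.
Hardy's inequality
$\int_{r\le2}r^m|f|^2\lesssim\int_{r\le2}r^{m+2}(|f|^2+|D_xf|^2)$, used with
$m=2$ and then $m=0$, removes the weight for $k\le5$. By Sobolev embedding,
$|D^k\phi|+|\partial^kF|\lesssim\epsilon$ on the ball for $k\le3$.

\emph{The scalar field for $r\ge2$.} In $\{|t|<r\}$,
\begin{equation}\label{span}
\partial_\mu=\frac{x_\mu S+x^\nu\Omega_{\nu\mu}}{r^2-t^2},
\end{equation}
and the coefficients are smooth and homogeneous of degree $-1$. Iterating gives
$r^k|D^k\phi|\lesssim\sum_{j\le k}|\LL^j\phi|$ on $\Sigma_0$. Thus
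$\int_{r\ge2}r^{2+2k}|D^k\phi|^2\lesssim\epsilon^2$ for $k\le4$, and
\eqref{sobolev} gives the first half of \eqref{ptdata}. It follows that
$|J|\lesssim\epsilon^2\tp^{-6}$ on $\Sigma_0$ and $|q|\lesssim\epsilon^2$. The
bound on $q$ completes the proof of \eqref{ptdata} on the ball.

\emph{The Maxwell field for $r\ge2$.} On $\Sigma_0$ let $\overline\rho(r)$ be
the spherical average of $\rho$, and let $F'=F-\overline\rho N$. We use only the
fields $S$ and $\Omega_{ij}$, which are tangent to $\Sigma_0$. Since
$\rho(\LL_SF)=(r\partial_r+2)\rho$ and
$\rho(\LL_{\Omega_{ij}}F)=\Omega_{ij}\rho$, their Lie derivatives commute with
the operation $F\mapsto F'$. The last two lines of \eqref{data} and the
Poincar\'e inequality on spheres then give $\int r^2|\LL^kF'|^2\lesssim\epsilon^2$
for $k\le3$. On Cartesian components $\LL_\Gamma-\Gamma$ is a constant matrix,
so \eqref{span} and \eqref{sobolev} yield
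$|F'|+r|\nabla_xF'|\lesssim\epsilon r^{-5/2}$. By Gauss's law,
\[
r^2\overline\rho-q=-\frac1{4\pi}\int_{|x|\ge r}J_0\,dx=O(\epsilon^2r^{-3}),
\qquad\partial_r(r^2\overline\rho-q)=O(\epsilon^2r^{-4}).
\]
Hence $\Fo=F'+(\overline\rho-qr^{-2})N$ satisfies
$|\Fo|+r|\nabla_x\Fo|\lesssim\epsilon r^{-5/2}$. Where $u<-2$, the form $\Fo$
solves Maxwell's equations with current $J$, so
$|\partial_t\Fo|\lesssim|\nabla_x\Fo|+|J|$. This proves \eqref{ptdata}.

Finally, \eqref{ptdata2} follows from \eqref{ptdata} because $|z|\lesssim\tp$
and $\partial_\mu z=\theta_\mu$.
\end{proof}

\section{Proof of the theorem}\label{sec:boot}

We use the local theory in Lorenz gauge, where \eqref{MKG} becomes
\begin{equation}\label{lorenz}
\Box A_\nu=J_\nu=\Im(\overline\phi\,\partial_\nu\phi)+|\phi|^2A_\nu,\qquad
\Box\phi=-2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi .
\end{equation}
The right hand sides are polynomials in $(A,\phi,\partial\phi)$. By the standard
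theory of semilinear wave equations (see \cite[Chapter 6]{Ho}), for each $R>0$
there is a unique solution on $\{\ub\le R,\ 0\le t<T_*\}$ with a maximal
$T_*\in(0,R]$. If $T_*<R$, then $(A,\phi,\partial\phi)$ is unbounded on this
set. The reader may take the data to be smooth. We use only that the solution is
$C^3$, and this follows from the local bounds on five derivatives in $L^2$ found
in the proof of Lemma~\ref{lem:data}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R$. For $T<T_*$, the compact region $V_T=\{\ub\le R,\ 0\le t\le T\}$
contains the solid backward cone of each of its points. The quantity
\[
\NN(T)=\sup_{V_T}\Big(w^{-1}|\Psi|+w^{-1}|\Go|+\tp^{1/2}|\Wo|\Big)
\]
is continuous in $T$, and $\NN(0)\lesssim\epsilon$ by \eqref{ptdata2}. Assume
that $\NN(T)\le\delta$, where $\epsilon\le\delta\le1$. Steps 1 and 2 take place
in $V_T$, and their constants do not depend on $R$, $T$ or $\delta$.

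\medskip
\noindent\textbf{Step 1: Decay of the null components.}
Applying \eqref{sizeG} and \eqref{sizeW} to $\Fo$ gives
\begin{equation}\label{Fdecay}
|\alpha|\lesssim\delta\tp^{-5/2},\qquad
|\ab|\lesssim\delta\tp^{-1}\tm^{-3/2},\qquad
|\sigma|+|\rho-q\chi(u)r^{-2}|\lesssim\delta\tp^{-2}\tm^{-1/2}.
\end{equation}
Applying \eqref{sizeY} to $Q=\zeta^{-1}D(\zeta\phi)$ gives
\begin{equation}\label{Qdecay}
\tp^2\Big|D_L\phi+\frac{2\phi}a\Big|+\tp\tm|\sD\phi|
+\tm^2\Big|D_{\Lb}\phi+\frac{2\phi}b\Big|\approx|\Psi|\le\delta w .
\end{equation}
In particular
$|D_t(\zeta\phi)|\lesssim|\zeta|\,\tm^{-2}\delta w=\delta\tm^{-3/2}$. This is
integrable in $t$ for fixed $x$, uniformly in $x$, and
$|\zeta\phi|\lesssim\epsilon$ on $\Sigma_0$ by \eqref{ptdata}. Hence
$|\zeta\phi|\lesssim\delta$, and \eqref{Qdecay} yields
\begin{equation}\label{phidecay}
|\phi|\lesssim\frac{\delta}{\tp\tm},\qquad
|D_L\phi|\lesssim\frac{\delta}{\tp^2\tm},\qquad
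|\sD\phi|\lesssim\frac{\delta}{\tp^2\tm^{3/2}},\qquad
|D_{\Lb}\phi|\lesssim\frac{\delta}{\tp\tm^2}.
\end{equation}
By \eqref{sizeY}, $|\Psi'|$ is comparable to the left side of \eqref{Qdecay}
with $a,b$ replaced by their conjugates. Since
$|a^{-1}-\overline a^{\,-1}|=2\tp^{-2}$ and
$|b^{-1}-\overline b^{\,-1}|=2\tm^{-2}$, we get, using \eqref{JJ} for the second
bound,
\begin{equation}\label{Jdecay}
|\Psi'|\lesssim|\Psi|+|\phi|\lesssim\delta w,\qquad
|\JJ|\lesssim\delta^2w|\zeta|^{-1}=\delta^2\tp^{-2}\tm^{-3/2}.
\end{equation}
The bounds on $F$ in \eqref{rayhyp} follow from \eqref{Fdecay} and
$|q|\lesssim\delta$. Those on $J$ follow from \eqref{Jdecay} and \eqref{sizeY}.
So Lemma~\ref{lem:ray} applies at every $p\in V_T$.

\medskip
\noindent\textbf{Step 2: Improving the bound on $\NN(T)$.}
By \eqref{sizeW} we have $|zF^qz|\lesssim|q||\zeta|\tp^{-2}$, and so
\[
|\zeta|^{-1}|W|\lesssim\delta\tp^{-3/2}\tm^{-1}+|q|\tp^{-2}\lesssim\delta h/w .
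\]
We also have $|\zeta|^{-1}\le w$ and $w|\zeta|^{-1}\le\tp^{-2}\le h/w$. Together
with Step 1, these inequalities give
\[
|\zeta|^{-1}\big(|\Psi||W|+|\Psi||\Psi'|+|\JJ|\big)
+|\phi||\JJ|+|\phi|^2|W|+U_p|\Psi|\lesssim\delta^2h .
\]
Since $|z|\lesssim|\zeta|$, this accounts for every term in
\eqref{eqPsi}--\eqref{eqG}. Adding Lemma~\ref{lem:coulomb}, we obtain
\[
|\Box_A\Psi|+U_p|\Psi|+|\Box\Go|+|\Box\Wo|\lesssim(\delta^2+\epsilon^2)h .
\]
Apply Lemma~\ref{lem:kirchhoff} to the components of $\Psi$, and with the zero
potential to the components of $\Go$ and $\Wo$. By Lemma~\ref{lem:john},
\eqref{ptdata2} and $w\le\tp^{-1/2}$,
\[
|\Psi|+|\Go|\lesssim(\epsilon+\delta^2)w,\qquad
|\Wo|\lesssim(\epsilon+\delta^2)\tp^{-1/2}.
\]
Thus there is an absolute constant $C_0\ge1$ such that $\NN(0)\le C_0\epsilon$,
and such that $\NN(T)\le\delta$ implies $\NN(T)\le C_0(\epsilon+\delta^2)$.

\medskip
\noindent\textbf{Step 3: Continuation.}
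Let $\epsilon\le(4C_0)^{-2}$ and $\delta=4C_0\epsilon$. Then
$C_0(\epsilon+\delta^2)\le\delta/2$, so by continuity $\NN(T)\le\delta$ for all
$T<T_*$. By \eqref{phidecay}, the fields $\phi$, $D\phi$ and $J$ are bounded on
$\{\ub\le R,\ 0\le t<T_*\}$. Kirchhoff's formula for $\Box A=J$ shows that $A$
is bounded there, and then so is $\partial\phi=D\phi-iA\phi$. Hence $T_*=R$.

As $R$ is arbitrary, the solution is global, and \eqref{Fdecay} and
\eqref{phidecay} hold everywhere with $\delta=4C_0\epsilon$. Since
$|q|\lesssim\epsilon^2$ and $\chi(u)=0$ for $u\ge-1$, these are the estimates
\eqref{peeling}.
\end{proof}

\section{Conclusions}

Theorem~\ref{main}, and with it both cases of \cite[Theorem 1.1]{BMS}, is now
proved. The hypotheses \eqref{data} entered the decay estimates only through
Lemma~\ref{lem:data}. So \eqref{peeling} holds for all smooth data that satisfy
the constraint equations and the pointwise bounds \eqref{ptdata}, which involve
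two derivatives of $\phi$ and one of $F$. On the other hand, the argument does
use the weight $r^2$ that \eqref{data} places on the terms $|\LL^k\phi|^2$. We
make no claim about the more slowly decaying data treated in \cite{LS}, or about
the large data of \cite{Y,YY,WYY}.

\end{document}
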